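\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\mt}{\widetilde{m}}
\newcommand{\KK}[1]{\QQ(\sqrt{#1})}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\newcommand{\cmod}[1]{\ \mathrm{mod}\ #1}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cond}{cond}
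\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\rank}{rank}

\title[Mod-2 representations in every level and weight]{Mod-2 dihedral and reducible Galois representations in every level and weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every level $N$ and every even weight $k$, we determine which mod-2 Galois representations arise from newforms in $S_k(\Gamma_0(N))$. An irreducible representation arises exactly when there is no local obstruction. For reducible representations we find all the exceptions to this rule. We deduce class number formulas for the number of dihedral maximal ideals of the new mod-2 Hecke algebra. Kedlaya and Medvedovsky treated weight $2$ and prime level.
\end{abstract}

\maketitle

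\section{Introduction}

\subsection{Summary of the theorems}

Let $N \geq 1$, and let $k \geq 2$ be even. Each newform in $S_k(\Gamma_0(N))$ gives a semisimple representation $G_\QQ \to \SL_2(\overline{\FF}_2)$. For $k=2$ and $N$ an odd prime, Kedlaya and Medvedovsky \cite[Theorem~12]{km} found the dihedral and reducible representations that occur in this way, and counted them by class numbers. We remove both restrictions, and also allow representations with any image. The answer (Theorem~\ref{main}) has three parts.
\begin{itemize}
\item An irreducible representation occurs if and only if it satisfies the necessary local conditions at the primes dividing $2N$ and is unramified elsewhere.
\item The same is true of $\chi \oplus \chi^{-1}$ with $\chi \neq 1$, except in weight $2$ and odd square level. There the answer also involves two character sums.
\item The trivial representation occurs whenever the odd part of $N$ is cubefree, apart from an explicit list. The list includes the levels $4p_1p_2$ and $4p_1p_2p_3$ with certain patterns of Legendre symbols, but no level with more than three odd prime factors.
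\end{itemize}
The counts of dihedral maximal ideals are in Theorem~\ref{count}. We also obtain nonexistence results for elliptic curves (Corollary~\ref{ec}) and exact equidistribution of Atkin--Lehner signs (Theorem~\ref{signs}).

\subsection{Context: non-optimal levels}

At prime level, N.~Taylor \cite{taylor} proved the lower bounds on multiplicities conjectured in \cite{km}. In odd residue characteristic, the levels of an irreducible representation were found by Diamond and Taylor \cite{dt} under mild hypotheses, building on Ribet \cite{ribet}. The closest result in characteristic $2$ is the simultaneous level raising theorem of Le Hung and Li \cite{lhl}. It concerns weight $2$ and the $2$-torsion of an elliptic curve whose conductor is minimal and not divisible by $4$. The representation is assumed to have image $S_3$, to be nontrivial at $2$, and not to be induced from $\QQ(i)$. We need none of these assumptions.

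For reducible representations, weight $2$ and prime level is due to Mazur \cite{mazur}, and the necessary condition at level $2p$ appears in \cite[\S5.6]{km}. See \cite{yoo,bm,deo} for odd characteristic, and \cite{martin} for mod-2 congruences and signs at squarefree level.

Our level raising argument combines Ihara's lemma with projectivity over $\PGL_2(\FF_p)$. Lang, Pollack and Wake \cite{lpw} use such projectivity to count congruences in odd characteristic. In characteristic $2$ it is obstructed by elliptic points, and we restore it with a suitable Hecke operator. For the trivial representation, existence comes from a Hecke-equivariant fixed point formula, in the spirit of \cite{tv}. Nonexistence comes from first-order deformations of the trivial pseudorepresentation, as in \cite{bellaiche}, together with a flatness condition, as in \cite{ce}.

\subsection{Remaining questions}

We decide when a multiplicity is nonzero, but do not compute it in general. For a fixed odd part of the level, Proposition~\ref{linear} reduces that problem to two numbers. We also do not consider forms with nontrivial character.

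\section{Mod-2 representations appearing in the new subspace}

Put $\FF = \overline{\FF}_2$ and $W = W(\FF)$, and embed $\overline{\QQ} \subset \CC$ in an algebraic closure of $W[1/2]$. A \emph{representation} is a continuous semisimple $\rho\colon G_\QQ \to \SL_2(\FF)$, up to isomorphism. Write $N(\rho)$ for its prime-to-$2$ Artin conductor, and $\triv$ for the trivial two-dimensional representation. The letters $p, p_i$ denote odd primes, and $G_p \supset I_p$ are decomposition and inertia groups. We call $\rho$ \emph{unipotent} at a prime if the decomposition group has unipotent image. We call it \emph{finite} at $2$ if it is not tr\`es ramifi\'ee in the sense of Serre.

Let $m(\rho,k,N)$ be the number of normalized newforms $F \in S_k(\Gamma_0(N))$ whose mod-2 representation $\rho_F$ is $\rho$. We say that $(k,N)$ is \emph{admissible} for $\rho$ if the following conditions hold.
\begin{itemize}
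\item[(A1)] $N(\rho) \mid N$, and $v_p(N) = v_p(N(\rho))$ whenever $p^3 \mid N$.
\item[(A2)] $\rho$ is unipotent at $p$ whenever $p \parallel N$.
\item[(A3)] If $k=2$ and $v_2(N) \in \{0,2\}$, then $\rho$ is finite at $2$. If $k=2$ and $v_2(N)=1$, then $\rho$ is unipotent at $2$.
\end{itemize}
For $\rho = \triv$, this says that the odd part of $N$ is cubefree.

\begin{theorem}\label{main}
Let $N \geq 1$, let $k \geq 2$ be even, and let $\rho$ be a representation. If $m(\rho,k,N)>0$, then $(k,N)$ is admissible for $\rho$. Conversely, suppose that $(k,N)$ is admissible.
\begin{enumerate}
\item\label{irr} {\bf Irreducibles:} If $\rho$ is irreducible, then $m(\rho,k,N)>0$.
\item\label{red} {\bf Nontrivial reducibles:} Let $\rho = \chi \oplus \chi^{-1}$, with $\chi$ of conductor $f>1$. Then $m(\rho,k,N)=0$ if and only if $k=2$, the level $N=(fg)^2$ is an odd square, $\chi(p) \neq 1$ for all $p \mid g$, and both
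\[
\sum_{0<c<f/4} \chi(c) \quad\text{and}\quad \sum_{0<c<f/4} \chi^{-1}(c)
\]
are nonzero in $\FF$.
\item\label{eis} {\bf The trivial representation:} We have $m(\triv,k,N)=0$ exactly in the following cases.
\begin{enumerate}
\item $N$ is a power of $2$ and there are no newforms at all. That is, $k=2$ and $N \mid 16$; or $k=4$ and $N \mid 4$; or $k=6$ and $N \mid 2$; or $(k,N)$ is one of $(8,1)$, $(8,4)$, $(10,1)$, $(12,2)$, $(14,1)$.
\item $k=2$ and $N=p$, with $p \not\equiv 1 \cmod 8$.
\item $k=2$ and $N \in \{2p,p^2,2p^2\}$, with $p \equiv \pm 3 \cmod 8$.
\item $k=2$ and $N=4p$, with $p \equiv 3 \cmod 4$.
\item $k=2$ and $N=4p_1p_2$, with $p_1 \equiv 1$, $p_2 \equiv 3 \cmod 4$ and $\leg{p_1}{p_2}=-1$.
\item $k=2$ and $N=4p_1p_2p_3$, with distinct $p_i \equiv 3 \cmod 4$ and
\[
\leg{p_1}{p_2}=\leg{p_2}{p_3}=\leg{p_3}{p_1}.
\]
\item $(k,N)=(4,p)$ or $(6,4p)$, with $p \equiv 3 \cmod 8$.
\end{enumerate}
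\end{enumerate}
\end{theorem}

Let $\TT_k(N)$ be the $\FF$-algebra generated by the $T_\ell$, for primes $\ell \nmid 2N$, on the reduction of the new subspace of $S_k(\Gamma_0(N))$. Its maximal ideals correspond to the $\rho$ with $m(\rho,k,N)>0$. Following \cite{km}, we call $\rho$ and its ideal \emph{$K$-dihedral} if $\rho$ is irreducible and induced from the quadratic field $K$. We call them \emph{ordinary} if $\rho|_{G_2}$ is reducible, and \emph{supersingular} otherwise.

Let $\Delta_K$ be the discriminant of $K$, and $d_K$ the odd part of $|\Delta_K|$. For a set $T$ of primes not dividing $n$, take the ring class group of $K$ of conductor $n$ modulo the classes of the primes above $T$. Let $h_T(K,n)$ be the odd part of the order of this quotient. Finally, put
\[
S = \{p : p \parallel N\}, \qquad N_{\mathrm w} = \prod_{p^3 \mid N} p, \qquad
P_T(n) = \frac12 \sum_{j \mid N_{\mathrm w}} \mu(j)\bigl(h_T(K,n/j)-1\bigr),
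\]
where $n$ is a multiple of $N_{\mathrm w}$ and, as always, $p$ is odd.

\begin{theorem}\label{count}
There are no $K$-dihedral maximal ideals in $\TT_k(N)$ unless $d_K \mid N$ and $v_p(N/d_K)$ is even for all $p \mid N_{\mathrm w}$. There are also none if $k=2$, $v_2(N) \in \{0,2\}$ and $8 \mid \Delta_K$. In the remaining cases, let $c$ be the largest odd integer with $d_Kc^2 \mid N$.
\begin{enumerate}
\item Suppose that $(k,v_2(N)) \neq (2,1)$.
\begin{enumerate}
\item {\bf Ordinary dihedrals:} The number of ordinary $K$-dihedral maximal ideals is $P_S(c)$. Exactly $P_{S \cup \{2\}}(c)$ of them are unipotent at $2$.
\item {\bf Supersingular dihedrals:} The number of supersingular $K$-dihedral maximal ideals is $P_S(2c)-P_S(c)$.
\end{enumerate}
\item If $k=2$ and $2 \parallel N$, the number of $K$-dihedral maximal ideals is $P_{S \cup \{2\}}(c)$, and all are unipotent at $2$.
\end{enumerate}
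\end{theorem}

For $k=2$ and $N$ odd, unipotence at $2$ means that $a_2$ reduces to $1$. For $N$ prime we have $c=N_{\mathrm w}=1$, and $h_S(K,1)$ is the odd part of the class number. This gives the counts in \cite[Theorem~12]{km}.

\begin{cor}\label{ec}
No elliptic curve over $\QQ$ with a rational point of order $2$ has conductor $N$ as in cases {\rm (b)--(f)} of Theorem~\ref{main}\eqref{eis}. In cases {\rm (d)--(f)}, suppose also that $3 \nmid h_S(\KK{\pm d},2)$ for both signs and all divisors $d>1$ of $N/4$. Then there is no elliptic curve of conductor $N$.
\end{cor}

\section{Preliminaries on Hecke modules}

Throughout, $\ell$ is a prime not dividing $2$ or any level under discussion. For a finitely generated $W$-module $A$ with commuting operators $T_\ell$, let $A_\rho$ be its localization at the eigensystem $T_\ell \mapsto \tr\rho(\Frob_\ell)$. The eigensystem $T_\ell \mapsto \ell+1 = 0$ belongs to $\triv$, and to no other representation. We write $\omega(n)$ for the number of primes dividing $n$, and $\kappa$ for the $2$-adic cyclotomic character.

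\subsection{Known results}

\begin{theorem}\label{known}
Let $F \in S_k(\Gamma_0(N))$ be a newform. Let $V_F$ be its $2$-adic representation, which is irreducible with determinant $\kappa^{k-1}$.
\begin{enumerate}
\item\label{kcar} {\rm (See \cite{carayol}.)} We have $N(\rho_F) \mid N$ and $v_p(N) = 2-\dim V_F^{I_p}+\mathrm{Swan}_p(\rho_F)$. If $p \parallel N$, then $V_F|_{G_p}$ has a subrepresentation $\eta\kappa^{k/2}$ with quotient $\eta\kappa^{k/2-1}$, where $\eta$ is unramified and $\eta^2=1$. For $k=2$ we have $\eta(\Frob_p)=a_p(F)$, and this description also holds at $2$ if $2 \parallel N$.
\item\label{kdf} {\rm (Deligne, Fontaine; see \cite{edix} and \cite[Theorem~11]{km}.)} Let $k=2$ and let $N$ be odd. Then $\rho_F$ is finite at $2$, and $\rho_F|_{G_2}$ is reducible if and only if $a_2(F)$ is a unit. In that case $V_F|_{G_2}$ has constituents $\lambda$ and $\lambda^{-1}\kappa$, with $\lambda$ unramified and $\lambda(\Frob_2) \equiv a_2(F)$.
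\item\label{kserre} {\rm (Khare--Wintenberger \cite{kw}, Kisin \cite{kisin}.)} Every irreducible $\rho$ arises from a newform on $\Gamma_1(N(\rho))$. Its weight can be taken to be $2$ if $\rho$ is finite at $2$, and $4$ otherwise.
\item\label{ktate} {\rm (Tate \cite{tate}.)} If $\rho \neq \triv$, then $N(\rho)>1$.
\end{enumerate}
\end{theorem}

A character $G_\QQ \to \FF^\times$ has odd order, so it is unramified at $2$. In particular, reducible representations are finite at $2$.

\begin{lemma}\label{twist}
If $p^2 \nmid N$, then $m(\rho,k,\mathrm{lcm}(N,p^2)) \geq m(\rho,k,N)$.
\end{lemma}

\begin{proof}
Twist by the quadratic character of conductor $p$. This changes the exponent of $p$ in the level to $2$. It preserves the other exponents, the trivial character, and $\rho_F$.
\end{proof}

\subsection{Changing the weight and the power of 2}

For $M$ odd, put $\Gamma_M = \Gamma_0(M)/\pm 1$.

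\begin{lemma}\label{acyclic}
Let $\rho \neq \triv$, and let $V$ be a finite-dimensional smooth $\FF$-representation of $\GL_2(\ZZ_2)/\pm1$. Then $H^0(\Gamma_M,V)_\rho = H^2(\Gamma_M,V)_\rho = 0$.
\end{lemma}

\begin{proof}
We may take $V$ irreducible. It then factors through $\GL_2(\FF_2)$, and so is $\FF$ or $\FF^2$. The group $\Gamma_M$ is a free product of cyclic groups. Hence restriction identifies $H^2(\Gamma_M,V)$ with $\bigoplus_x H^2(\Gamma_x,V)$, where $x$ runs over the elliptic points of order $2$ and $\Gamma_x$ is the stabilizer. The module $\FF^2$ has no $\Gamma_M$-invariants and is free over each $\FF[\Gamma_x]$, so both groups vanish for it.

Now let $V=\FF$. On $H^0$ we have $T_\ell = \ell+1=0$. View a class in $H^2$ as a function $\varphi$ on the elliptic points $x=(\CC/\ZZ[i],\mathfrak{n}^{-1}/\ZZ[i])$, where $\mathfrak n$ is an ideal. The double coset formula gives $(T_\ell\varphi)(x) = \sum_L \varphi(x/L)$, summed over the subgroups $L$ of order $\ell$ that are stable under $i$. There are $0$ or $2$ of these. Each is the kernel of an element of $\ZZ[i]$, so $x/L \cong x$. Thus $T_\ell=0$ on $H^2$ as well.
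\end{proof}

It follows that $V \mapsto H^1(\Gamma_M,V)_\rho$ is exact. If $L$ is a coefficient lattice with reduction $V$, the long exact sequence and Nakayama's lemma give
\begin{equation}\label{rank}
\rank H^1(\Gamma_M,L)_\rho = \dim H^1(\Gamma_M,V)_\rho.
\end{equation}
The character $\varepsilon$ of the form in Theorem~\ref{known}\eqref{kserre} reduces to $\det\rho = 1$. Apply \eqref{rank} to $\Sym^{k-2}$ and to its twist by $\varepsilon$, extending scalars as needed. By the Eichler--Shimura isomorphism, \emph{the newform in Theorem~\ref{known}\eqref{kserre} may be taken on $\Gamma_0(N(\rho))$}.

Let $e(\rho,N)$ be the number of primitive Dirichlet characters $\phi$ such that $\cond(\phi)^2=N$ and $\phi \oplus \phi^{-1}$ reduces to $\rho$. Let $\nu_2(N)$ be the number of elliptic points of order $2$ on $X_0(N)$, and let $\nu = \mu * \mu * \nu_2$. This function is multiplicative, with
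\[
\nu(p) = \leg{-1}{p}-1, \qquad \nu(p^2) = -\leg{-1}{p}.
\]
For $M$ odd we have $e(\rho,2^rM) = e_r\,e(\rho,M)$, where $e_r = e(\triv,2^r)$. The following table records these constants and defines $d_r$ and $t_r$.
\[
\begin{array}{c|ccccc}
r & 0 & 1 & 2 & 3 & \geq 4\\ \hline
d_r & 1 & 1 & 1 & 3 & 3 \cdot 2^{r-3}\\
t_r & 1 & -2 & 1 & 0 & 0\\
\nu(2^r) & 1 & -1 & -1 & 1 & 0\\
e_r & 1 & 0 & 0 & 0 & \leq 2^{r-4}
\end{array}
\]
Define corrected multiplicities by
\begin{align*}
\mt(\rho,k,N) &= m(\rho,k,N)+\tfrac12 e(\rho,N) \qquad (\rho \neq \triv),\\
\mt(\triv,k,N) &= m(\triv,k,N)+\tfrac12 e(\triv,N) - \tfrac14(-1)^{k/2}\nu(N) - \delta_{k,2}\,\mu(N).
\end{align*}

\begin{prop}\label{linear}
Let $M$ be odd. Put $d=(k-1)d_r$, $t=\leg{k-1}{3}t_r$, $a=(2d+t)/3$ and $b=(d-t)/3$. For every $\rho$,
\[
\mt(\rho,k,2^rM) = a\,\mt(\rho,2,M)+b\,\mt(\rho,2,2M).
\]
In particular, $\mt(\rho,2,4M)=\mt(\rho,2,M)$.
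\end{prop}

\begin{proof}
The pairs $(k,r)=(2,0)$ and $(2,1)$ give $(d,t)=(1,1)$ and $(1,-2)$, and in general $(d,t)=a(1,1)+b(1,-2)$. So it is enough to show that, for fixed $\rho$ and $M$, the left side is a linear function of $(d,t)$.

Let $\rho \neq \triv$. Put $L_j = \Sym^{k-2}W^2 \otimes W[\PP^1(\ZZ/2^j)]$ for $j \geq 0$, and $L_j=0$ for $j<0$. By Shapiro's lemma and Eichler--Shimura, $H^1(\Gamma_M,L_j)$ consists in characteristic zero of two copies of the cusp forms and one copy of the Eisenstein series of level $2^jM$. The latter have the basis $E_\phi(nz)$, with $n\cond(\phi)^2 \mid 2^jM$, where $E_\phi$ has eigenvalues $\phi^{-1}(\ell)+\phi(\ell)\ell^{k-1}$. The usual modification for $k=2$ and $\phi=1$ affects only $\triv$. Therefore
\[
\rank H^1(\Gamma_M,L_j)_\rho = 2\sum_{N' \mid 2^jM} \sigma_0(2^jM/N')\,\mt(\rho,k,N').
\]
Inverting this and using \eqref{rank}, we find that $2\mt(\rho,k,2^rM)$ is the value of the additive function
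\[
V \longmapsto \sum_{M' \mid M} (\mu*\mu)(M/M') \dim H^1(\Gamma_{M'},V)_\rho
\]
on the virtual representation $[L_r/2]-2[L_{r-1}/2]+[L_{r-2}/2]$. A virtual representation is determined linearly by its dimension and its Brauer character at an element of order $3$. Here these are $d$ and $t$, since such an element fixes no point of $\PP^1(\ZZ/2^j)$ for $j \geq 1$.

For $\rho=\triv$ we use the dimension formula
\[
\dim S_k(\Gamma_0(N)) + \tfrac12\nu_\infty(N) - \tfrac14(-1)^{k/2}\nu_2(N) - \delta_{k,2}
= \tfrac{k-1}{12}\,\iota(N) - \tfrac13\leg{k-1}{3}\nu_3(N).
\]
Here $\iota$ is the index of $\Gamma_0(N)$, and $\nu_\infty$, $\nu_3$ count cusps and elliptic points of order $3$. Convolve with $\mu*\mu$ and put $N=2^rM$. The left side becomes $\sum_\rho \mt(\rho,k,2^rM)$. The right side becomes $\frac{d}{12}(\mu*\mu*\iota)(M)-\frac t3(\mu*\mu*\nu_3)(M)$, which is linear in $(d,t)$. Now subtract the terms with $\rho \neq \triv$.
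\end{proof}

\subsection{Raising the level}

\begin{prop}\label{raise}
Let $\rho \neq \triv$, $M=N(\rho)$ and $r \in \{1,2\}$. Let $D$ be a product of distinct odd primes $p \nmid M$ with $\tr\rho(\Frob_p)=0$. If $m(\rho,2,2^rM)>0$, then $m(\rho,2,2^rMD)>0$.
\end{prop}

\begin{proof}
Assume $D>1$. Let $B$ be the definite quaternion algebra of discriminant $2$, and let $G$ be the algebraic group $B^\times$ modulo its center. Let $U' \subset G(\mathbb{A}_f)$ be the level attached to an Eichler order of level $M$. Let $U$ be the kernel of the reduction map
\[
U' \longrightarrow \GG := \FF_4^\times \times \prod_{p \mid D} \PGL_2(\FF_p).
\]
The group $\GG$ acts on the finite set $Y = G(\QQ) \backslash G(\mathbb{A}_f)/U$. Let $P=\FF[Y]_\rho$, where $\FF[Y]$ is the space of functions on $Y$.

\emph{Step 1: $P$ is a projective $\FF[\GG]$-module.} The ring class field $L$ of $\QQ(i)$ of conductor $D$ is Galois over $\QQ$ and unramified outside $2D$. Suppose that $\tr\rho$ vanishes on $G_L$. Then $\rho(G_L)$ is a normal $2$-subgroup of the image, hence trivial by semisimplicity. This is impossible, because $M>1$ is prime to $2D$. By Chebotarev we can therefore choose
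\[
\ell = \alpha^2+D^2\beta^2 \quad (\alpha,\beta \in \ZZ), \qquad \tr\rho(\Frob_\ell) \neq 0.
\]

For $[g] \in Y$, the group $\Gamma_g = g^{-1}G(\QQ)g \cap U'$ is the unit group of an Eichler order modulo $\pm1$. It is a subgroup of $A_4$. Its involutions are represented by square roots of $-1$ in the order, and representatives of distinct involutions anticommute. Elements of order $3$ survive in $\FF_4^\times$, and involutions survive in $\PGL_2(\FF_p)$. So $\Gamma_g$ embeds in $\GG$ as the stabilizer of $[g]$.

Let $Y_\ell$ be obtained from $Y$ by adding $\Gamma_0(\ell)$-structure, with degeneracy maps $\pi_1,\pi_2$ to $Y$. The fiber of $\pi_1$ over $[g]$ is $\PP^1(\FF_\ell)$ with its natural $\Gamma_g$-action, and $T_\ell=\pi_{1*}\pi_2^*$. Write $Y_\ell = Y' \sqcup Y''$, where $Y'$ consists of the points whose stabilizer in $\GG$ has odd order. The points of $Y''$ over $[g]$ fall into disjoint pairs, one for each involution $g^{-1}jg \in \Gamma_g$, with $j \in B$ and $j^2=-1$. The pair consists of the two eigenlines of the involution.

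The images of this pair under $\pi_2$ are $[g\,(g^{-1}\varpi g)_\ell]$, with $\varpi=\alpha \pm D\beta j$. Away from $\ell$, the element $g^{-1}\varpi g$ lies in $U$. Indeed, it is a unit of the Eichler order, it is scalar modulo $D$, and $\ZZ_2[j]$ has residue field $\FF_2$. Multiplying on the left by $\varpi^{-1}$ shows that both images equal $[g]$.

Hence $Y''$ contributes zero to $T_\ell$ in characteristic $2$. So $T_\ell$ factors through the projective module $\FF[Y']$. Since $T_\ell$ is invertible on the summand $P$, this module is projective, and therefore also injective.

\emph{Step 2: counting newforms.} Let $\theta$ be a character of $\FF_4^\times$, trivial if $r=1$ and of order $3$ if $r=2$. Let $V_p=\FF[\PP^1(\FF_p)]$, and let $C_p$ be its degree-zero part modulo the constants. This makes sense because $p+1$ is even. In the Grothendieck group, $[C_p]=[V_p]-2[\FF]$.

For $n \mid D$, the space $\Hom_\GG(\theta \otimes \bigotimes_{p \mid n}V_p,P)$ is the $\rho$-part of the functions of Eichler level $Mn$ that transform by $\theta$. These lift to $W$, since $\FF_4^\times$ has odd order. The irreducible complex representations of $G(\QQ_2)$ containing the lift of $\theta$ contain it once, and they correspond to the representations of $\PGL_2(\QQ_2)$ of conductor $2^r$. Every level at which $\rho$ occurs is divisible by $M$. So by Jacquet--Langlands \cite{jl}, this space has dimension $\sum_{n' \mid n}2^{\omega(n/n')}m(\rho,2,2^rMn')$. As $\Hom_\GG(-,P)$ is exact, we obtain
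\begin{equation}\label{heart}
m(\rho,2,2^rMD) = \dim\Hom_\GG\Bigl(\theta \otimes \bigotimes_{p \mid D}C_p,\ P\Bigr).
\end{equation}

\emph{Step 3: the right side of \eqref{heart} is nonzero.} The given newform yields a nonzero eigenfunction $\varphi \in P$ of Eichler level $M$ that transforms by $\theta$. It satisfies $T_p\varphi=0$ for all $p \mid D$. Index the cosets $\xi_{p,x}\PGL_2(\ZZ_p)$ in $T_p$ equivariantly by $x \in \PP^1(\FF_p)$. Right translation defines a $\GG$-map
\[
\theta \otimes \bigotimes_{p \mid D}V_p \longrightarrow P, \qquad \bigotimes_p [x_p] \longmapsto \Bigl(\prod_p \xi_{p,x_p}\Bigr)\varphi.
\]
It kills every tensor with a constant factor, so it induces a map from $\theta \otimes \bigotimes C_p$. We must choose $x_p,y_p$ with $\prod_p(\xi_{p,x_p}-\xi_{p,y_p})\varphi \neq 0$.

We choose them one prime at a time. Let $\varphi' \neq 0$ be the function obtained before treating $p$. It is invariant under $\PGL_2(\ZZ_p)$. If all the $\xi_{p,x}\varphi'$ were equal, then $\varphi'$ would be fixed by the stabilizers of two adjacent vertices of the tree, and hence by $\SL_2(\QQ_p)$. By strong approximation it would factor through the reduced norm. Then every $T_\ell$ would kill it, contrary to $\rho \neq \triv$.
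\end{proof}

At the prime $2$ we use Ribet's argument, which needs only $\rho \neq \triv$.

\begin{lemma}\label{raisetwo}
Let $\rho \neq \triv$ be unipotent at $2$, and let $M=N(\rho)$. If $m(\rho,2,M)>0$, then $m(\rho,2,2M)>0$.
\end{lemma}

\begin{proof}
The kernel of $J_0(M)^2 \to J_0(2M)$ is a copy of the Shimura subgroup \cite[Theorem~4.3]{ribet}, on which $T_\ell=\ell+1$ \cite{lo}. Dually, the degeneracy map
\[
\delta\colon H_1(X_0(2M),W)_\rho \to H_1(X_0(M),W)_\rho^2
\]
is surjective. If $m(\rho,2,2M)=0$, the ranks agree, so $\delta$ and its Poincar\'e adjoint $\delta^*$ are isomorphisms. But $\delta\delta^*=\left(\begin{smallmatrix}3&T_2\\T_2&3\end{smallmatrix}\right)$ is not invertible, because $T_2$ has an eigenvalue reducing to $1$ by Theorem~\ref{known}\eqref{kdf}.
\end{proof}

\subsection{Traces of Atkin--Lehner involutions}

Let $Q$ be a squarefree divisor of $N$ prime to $N/Q$. Let $\tau(\rho,N,Q)$ be the sum of the $w_Q$-eigenvalues of the newforms counted by $m(\rho,2,N)$. Put
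\[
H(Q) = \sum_{R \supseteq \ZZ[\sqrt{-Q}]} \#\Pic(R)[2^\infty],
\]
where $R$ runs over orders in $\KK{-Q}$. There are two terms, which are equal, if $Q \equiv 3 \cmod 4$, and one term otherwise. By genus theory, $H(Q) \geq 2^s$ if $Q$ has $s$ odd prime factors.

\begin{prop}\label{trace}
Let $Q>1$.
\begin{enumerate}
\item\label{tzero} If $\rho \neq \triv$ and $\tau(\rho,N,Q) \neq 0$, then $\rho$ is $\KK{-Q}$-dihedral, or else $Q=2$ and $\rho$ is $\QQ(i)$-dihedral.
\item\label{ttriv} If $N$ is squarefree, $N/Q$ is odd and $Q>2$, then
\[
\tau(\triv,N,Q) = \mu(N/Q)\Bigl(1-\frac{H(Q)}2\prod_{p \mid N/Q}\bigl(1-\leg{-Q}{p}\bigr)\Bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $X=X_0(N)_\CC$, let $J$ be its Jacobian, and let $\Phi$ be the fixed set of $w=w_Q$. For a Hecke module $A$ with a commuting action of $w$ and finite Tate cohomology, put
\[
h(A) = \dim(\widehat H^0(\langle w\rangle,A) \otimes \FF)_\rho - \dim(\widehat H^1(\langle w\rangle,A) \otimes \FF)_\rho.
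\]
This is additive in exact sequences. We apply it to
\begin{gather*}
0 \to \CC^\times \to \CC(X)^\times \to \Div^0X \to J(\CC) \to 0,\\
0 \to H_1(X,\ZZ) \to H_1(X,\mathbb{R}) \to J(\CC) \to 0.
\end{gather*}
We have $h(\CC(X)^\times)=0$ by Hilbert's Theorem 90 and Tsen's theorem. Also $h(\ZZ)=-h(\CC^\times)=\delta_{\rho,\triv}$. The group $\Div X$ has $\widehat H^0=\FF_2[\Phi]$ and $\widehat H^1=0$. For a lattice, $h$ is the trace of $w$ on the $\rho$-part. Therefore
\begin{equation}\label{lefschetz}
\tr\bigl(w \mid S_2(\Gamma_0(N))_\rho\bigr) = \delta_{\rho,\triv}-\tfrac12\dim\FF[\Phi]_\rho.
\end{equation}
The oldforms coming from a level not divisible by $Q$ contribute trace zero. So the left side equals $\sum_{Q \mid N' \mid N}\sigma_0(N/N')\,\tau(\rho,N',Q)$.

No cusp is fixed. A point $x=(E,C)$ is fixed exactly when $E$ has an endomorphism $\lambda$ with kernel $C[Q]$, preserving $C$, such that $\lambda^2$ is $Q$ times an automorphism. We can take $\lambda=\sqrt{-Q}$, except that $\lambda=1+i$ also occurs for $Q=2$.

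For a subgroup $L \subset E$ of order $\ell$, we have $w(x/L)=x/\lambda L$. The nontrivial orbits of $\lambda$ on these subgroups have even length, so they contribute norms to $T_\ell x$. The fixed subgroups are the kernels of the ideals of norm $\ell$ in $\ZZ[\lambda]$. Hence, on $\FF[\Phi]$, the operator $T_\ell$ is $0$ for inert $\ell$, and is $[\mathfrak l]+[\bar{\mathfrak l}]$ for split $\ell=\mathfrak l\bar{\mathfrak l}$. Here ideals act through $\Pic\ZZ[\lambda]$. The eigensystems on $\FF[\Phi]$ are thus those of $\Ind\psi$, for characters $\psi\colon\Pic\ZZ[\lambda] \to \FF^\times$. Such a system is dihedral if $\psi \neq 1$, and belongs to $\triv$ if $\psi=1$. Part \eqref{tzero} follows by induction on $N$.

In part \eqref{ttriv}, $\Phi$ is the disjoint union of the $\Pic(R)$-torsors
\[
\{(E,E[\sqrt{-Q}\,\mathfrak n]) : \End E=R\},
\]
over orders $R \supseteq \ZZ[\sqrt{-Q}]$ and ideals $\mathfrak n \subset R$ of norm $N/Q$. The trivial character occurs $\#\Pic(R)[2^\infty]$ times in $\FF[\Pic R]$. So $\dim\FF[\Phi]_\triv=H(Q)\prod_{p \mid N/Q}\bigl(1+\leg{-Q}{p}\bigr)$. Substitute this in \eqref{lefschetz} and invert the sum over $N'$.
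\end{proof}

\section{Proofs of theorems}

Write $N=2^rM$ with $M$ odd.

\subsection{Admissibility is necessary}

Let $\rho=\rho_F$. If $p^3 \mid N$, then wild inertia at $p$ acts nontrivially on $V_F$ and on $\rho$. It acts through a group of odd order with determinant $1$, so it has no invariants on either. Now Theorem~\ref{known}\eqref{kcar} gives (A1), (A2), and (A3) for $r=1$. For $r=0$, use Theorem~\ref{known}\eqref{kdf}. For $r=2$ we may assume that $\rho$ is irreducible. Then $m(\rho,2,4M)=m(\rho,2,M)$ by Proposition~\ref{linear}, which reduces us to $r=0$.

\subsection{Proof of part \eqref{red} in weight 2 and odd square level}\label{square}

We adapt the method of \cite{bm} to characteristic $2$. By admissibility, $N=(fg)^2$ with $g$ squarefree and prime to $2f$. Let $\tilde\chi$ be the odd-order lift of $\chi$, and put $\phi=\tilde\chi\leg{\cdot}{g}$. Consider
\[
E_\phi = \sum_{n \geq 1}\Bigl(\sum_{j \mid n}\phi^{-1}(n/j)\phi(j)j\Bigr)q^n \in M_2(\Gamma_0(N)).
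\]
By \cite[Proposition~4]{bm}, its constant terms at the cusps are not all zero, and each nonzero one is a $2$-adic unit times
\[
c_\phi = \tfrac14 B_{2,\psi}\prod_{p \mid g}\bigl(1-\psi^{-1}(p)p^{-2}\bigr), \qquad \psi=\tilde\chi^2.
\]
The unit is made of roots of unity, odd integers and Gauss sums of odd conductor.

The curve $X_0(N)$ is smooth over $W$, and its cusps are disjoint and have odd widths. By the $q$-expansion principle, $E_\phi\,dq/q$ is an integral differential with at most simple poles at the cusps. Its reduction is regular if and only if $c_\phi$ is a nonunit.

A newform $F$ of level $N$ with $\rho_F=\rho$ has $a_p=0$ for $p \mid N$. By Theorem~\ref{known}\eqref{kdf}, it has $a_2 \equiv \chi(2)^{\pm1}$. So its $q$-expansion is congruent to that of $E_\phi$ or $E_{\phi^{-1}}$, and one of $c_\phi,c_{\phi^{-1}}$ is a nonunit.

Conversely, suppose that one of them is a nonunit. Regular differentials lift to characteristic zero, so $\rho$ occurs in $S_2(\Gamma_0(N))$. It then arises from a newform of some level $N'$ with $f^2 \mid N' \mid N$. By Lemma~\ref{twist} it also arises from one of level $N$.

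It remains to reduce $c_\phi$. Put $\sigma(\chi)=\sum_{0<c<f/4}\chi(c)$. Since $\psi$ is even and nontrivial, $B_{2,\psi}=-f^{-1}\sum_{0<n<f}\psi(n)n(f-n)$ and $\sum_{0<j<f/2}\psi(j)=0$. Choose the even member $2j$ of each pair $\{n,f-n\}$. This gives
\[
\tfrac14B_{2,\psi} = -\frac1f\sum_{0<j<f/2}\psi(2j)\,j(f-2j)
\equiv \psi(2)\sum_{\substack{0<j<f/2\\ j\text{ odd}}}\psi(j) \equiv \psi(4)\,\sigma(\chi)^2.
\]
So $c_\phi$ is a nonunit if and only if $\sigma(\chi)=0$ or $\chi(p)=1$ for some $p \mid g$. This proves the criterion.

We will need the following consequence:
\begin{equation}\label{chitwo}
\chi(2)=1 \quad\Longrightarrow\quad m(\chi \oplus \chi^{-1},2,f^2)>0.
\end{equation}
Let $n$ be the order of $2$ in $(\ZZ/f)^\times/\pm1$. Represent a coset of $\langle2\rangle$ by integers in $(0,f/2)$, and let $j$ of them exceed $f/4$. As in Gauss's lemma, $2^n \equiv (-1)^j \cmod f$. Thus the parity of $n-j$ does not depend on the coset. If $\chi(2)=1$, then $\sigma(\chi)$ is $n-j$ times the sum of $\chi$ over the cosets, which is zero.

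\subsection{Proof of parts \eqref{irr} and \eqref{red}}

Let $\rho \neq \triv$ and $M_0=N(\rho)$. We first treat this minimal odd level.

If $\rho$ is finite at $2$, then $m(\rho,2,4M_0)=\mt(\rho,2,M_0)>0$. For irreducible $\rho$ this follows from Theorem~\ref{known}\eqref{kserre}, with the form taken on $\Gamma_0(M_0)$. For reducible $\rho$ it holds because $e(\rho,M_0)>0$. If $\rho$ is also unipotent at $2$, then $m(\rho,2,M_0)>0$, using \eqref{chitwo} in the reducible case. Lemma~\ref{raisetwo} then gives $m(\rho,2,2M_0)>0$.

If $\rho$ is not finite at $2$, then it is irreducible and $m(\rho,2,M_0)=0$. Proposition~\ref{linear} gives $m(\rho,2,2M_0)=m(\rho,4,M_0)>0$. In particular, $\rho$ is unipotent at $2$.

Now let $(k,2^rM)$ be admissible. By (A2), we may apply Proposition~\ref{raise} to the product $D$ of the primes $p \parallel M$ not dividing $M_0$. By (A1), Lemma~\ref{twist} then takes us from $M_0D$ to $M$. Put
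\[
X=\mt(\rho,2,M)=m(\rho,2,4M), \qquad Y=m(\rho,2,2M).
\]
We have shown that $X>0$ if $\rho$ is finite at $2$, that $Y>0$ if $\rho$ is unipotent at $2$, and that one of these alternatives holds. This settles $(k,r)=(2,1)$ and $(2,2)$.

For $(k,r)=(2,0)$, we have $m(\rho,2,M)=X$ unless $\rho$ is reducible and $M$ is a square. That case was treated in section~\ref{square}. For all other $(k,r)$, the table gives $b>0$ and $a>e_r$. Since $\frac12e(\rho,M) \leq X$, Proposition~\ref{linear} yields
\[
m(\rho,k,2^rM) \geq (a-e_r)X+bY>0.
\]

\subsection{Proof of part \eqref{eis} in weight 2, for $4 \nmid N$}

If $M=1$, every newform has trivial representation by Theorem~\ref{known}\eqref{ktate}. The dimension formula then gives case (a), for all $k$ and $r$. From now on $M>1$ is cubefree. We abbreviate
\begin{gather*}
x=m(\triv,2,M), \quad y=m(\triv,2,2M), \quad z=m(\triv,2,4M),\\
s=\omega(M), \quad e=e(\triv,M), \quad \nu=\nu(M), \quad \mu=\mu(M).
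\end{gather*}
For squarefree $N>2$, Proposition~\ref{trace} with $Q=N$ gives $m(\triv,2,N) \geq \frac12H(N)-1$. Together with Lemma~\ref{twist}, this shows that
\begin{equation}\label{genus}
x,\,y \geq 2^{s-1}-1.
\end{equation}
So only $M=p$ and $M=p^2$ remain. Level $p$ is Mazur's theorem \cite{mazur}.

Let $p \equiv \pm1 \cmod 8$. Genus theory gives $4 \mid H(2p)$, so $\triv$ occurs at level $2p$, and by twisting at level $2p^2$. For $p \equiv 1 \cmod 8$, twisting also gives level $p^2$.

For $p \equiv 7 \cmod 8$, take a Hecke character $\Psi$ of $\KK{-p}$ of conductor $\pp=(\sqrt{-p})$ with $\Psi((\alpha))=\leg{\alpha}{\pp}\alpha$. As $2$ splits, its reduction is trivial on principal ideals prime to $2p$. After multiplying $\Psi$ by a class group character, we may assume that its reduction is trivial. The associated CM newform lies in $S_2(\Gamma_0(p^2))$ and has representation $\triv$.

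Finally, let $p \equiv \pm3 \cmod 8$. Suppose that $F$ has level dividing $2p^2$ and $\rho_F=\triv$. The image of $G_\QQ$ on $V_F$ is a pro-$2$ group. Its Frattini quotient is a quotient of $\Gal(\QQ(i,\sqrt2,\sqrt p)/\QQ)$, onto which $G_2$ surjects. So $G_2$ and $G_\QQ$ have the same image. But $V_F|_{G_2}$ is reducible by Theorem~\ref{known}, while $V_F$ is irreducible. This completes cases (b) and (c).

\subsection{Proof of part \eqref{eis} in weight 2, for $N=4M$}

Proposition~\ref{linear} gives
\begin{equation}\label{zformula}
z = x+\tfrac12(e+\nu)-\mu.
\end{equation}
For $M=p$, we get $z=x+1$ if $p \equiv 1 \cmod 4$, and $z=x=0$ if $p \equiv 3 \cmod 4$. This is case (d). For $M=p^2$ we have $e+\nu \geq 2$, so $z>0$.

Next let $M$ be squarefree with $s \geq 2$. Then $e=0$. We have $\nu=(-2)^s$ if all primes dividing $M$ are $3$ mod $4$, and $\nu=0$ otherwise. By \eqref{genus}, $z>0$ except possibly in two scenarios:
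\begin{itemize}
\item[(I)] $M=p_1p_2$ with $p_1 \equiv 1 \cmod 4$;
\item[(II)] $s$ is odd and all primes dividing $M$ are $3$ mod $4$.
\end{itemize}
In both, $z=x-(2^{s-1}-1)$. Write $\tau(Q)=\tau(\triv,M,Q)$. Call a divisor $Q$ with $1<Q<M$ \emph{inert} if all primes dividing $M/Q$ are inert in $\KK{-Q}$. For $1<Q<M$, Proposition~\ref{trace} shows that $\mu(M/Q)\tau(Q)$ is negative if $Q$ is inert, and is $1$ otherwise.

\subsubsection{If $z=0$, then we are in case {\rm (e)} or {\rm (f)}}

Suppose that $z=0$. Since $\tau(M)=1-\frac12H(M)$, we have $H(M)=2^s$, and $w_M=-1$ on all $x$ newforms. Hence $\tau(Q)=-\tau(M/Q)$.

In scenario (I), this says that exactly one of $p_1,p_2$ is inert. By quadratic reciprocity, $p_2 \equiv 3 \cmod 4$. By genus theory, $H(M)=4$ is then equivalent to $\leg{p_1}{p_2}=-1$.

In scenario (II), it says that $Q$ is inert if and only if $M/Q$ is. Here $Q$ is inert when $\leg Qp=1$ for all $p \mid M/Q$. The classes of order $2$ in the class group of $\KK{-M}$ correspond to the pairs $\{Q,M/Q\}$ with $1<Q<M$. Such a class lies in the principal genus exactly when $Q$ and $M/Q$ are both inert. So $H(M)=2^s$ is equivalent to the absence of such a pair. We conclude that no divisor is inert.

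Draw an arrow $p \to p'$ between primes dividing $M$ when $\leg{p'}{p}=-1$. By reciprocity this is a tournament. A divisor $Q$ is inert exactly when each prime outside $Q$ sends an even number of arrows into $Q$. Since $M/p$ is not inert, every vertex has odd out-degree. So there is no sink, and the tournament contains a directed triangle. Each vertex of the triangle sends an even number of arrows to the complement of the triangle. That complement must therefore be empty. Hence $s=3$ and the tournament is a cycle, which is case (f).

\subsubsection{In cases {\rm (e)} and {\rm (f)}, we have $z=0$}

In case (e), $\tau(p_1)=-1$, $\tau(p_2)=1$ and $\tau(M)=-1$. In case (f) no divisor is inert, so $H(M)=8$. Thus $\tau(p_i)=1$, $\tau(M/p_i)=-1$ and $\tau(M)=-3$. In both cases, the number of newforms of level $M$ with representation $\triv$ and all $w_{p_i}=-1$ is
\[
2^{-s}\sum_{Q \mid M}\mu(Q)\tau(Q) = 2^{-s}z.
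\]
As $a_p=-w_p$, it suffices to prove the following lemma.

\begin{lemma}
In cases {\rm (e)} and {\rm (f)}, no newform $F \in S_2(\Gamma_0(M))$ has $\rho_F=\triv$ and $a_p(F)=1$ for all $p \mid M$.
\end{lemma}

\begin{proof}
Suppose that $F$ exists. Realize $V=V_F$ over a finite extension of $\QQ_2$ with integers $\OO$ and uniformizer $\pi$. Put $V_0=1 \oplus \kappa$. The traces $t,t_0$ of $V,V_0$ are distinct, and both vanish mod $\pi$. Write $t-t_0=\pi^n\partial$, where $\partial\colon G_\QQ \to \OO$ has nonzero reduction $\bar\partial$. We will show that $\bar\partial=0$.

Both traces satisfy $t(gh)+\kappa(h)t(gh^{-1})=t(g)t(h)$. Subtracting the two identities gives
\[
\partial(gh)+\kappa(h)\partial(gh^{-1}) = t(g)\partial(h)+\partial(g)t_0(h) \equiv 0 \cmod \pi.
\]
Hence $\bar\partial(gh^2)=\bar\partial(g)$ for all $g,h$.

Let $\Lambda$ be the image of $\OO[G_\QQ]$ in $\End V \times \End V_0$. The function $\partial$ extends to a linear map $\Lambda \to \OO$. So $\bar\partial$ factors through the action of $G_\QQ$ on $\Lambda/2\Lambda$ by left multiplication. Now $\Lambda \subset V^2 \oplus V_0^2$, and the latter comes from a $2$-divisible group over $\ZZ_2$. By schematic closure, $\Lambda/2\Lambda$ extends to a finite flat group scheme over $\ZZ_2$ killed by $2$. Fontaine's bound \cite[Th\'eor\`eme~A]{fontaine} says that the upper ramification groups $G_2^v$ with $v>1$ act trivially on it. So the field it cuts out has no quadratic subfield of discriminant divisible by $8$. It follows that $\bar\partial$ is a function on
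\[
A=\Gal\bigl(\QQ(\sqrt{-1},\sqrt{p_1^*},\dots,\sqrt{p_s^*})/\QQ\bigr), \qquad p^*=\leg{-1}{p}p.
\]
Write $A$ additively, with basis $\gamma_0,\gamma_1,\dots,\gamma_s$ generating inertia at $2,p_1,\dots,p_s$.

By Theorem~\ref{known}, the traces $t$ and $t_0$ agree on $I_2$ and on each $G_{p_i}$. They also agree at complex conjugation. So $\bar\partial$ vanishes on the images of all these elements in $A$.

In case (e), the decomposition groups at $p_1$ and $p_2$ are $\langle\gamma_1,\gamma_2\rangle$ and $\langle\gamma_2,\gamma_0+\gamma_1\rangle$. Complex conjugation is $\gamma_0+\gamma_2$. Together with $\gamma_0$ these exhaust $A$, so $\bar\partial=0$.

In case (f), number the primes cyclically so that $\leg{p_{i+1}}{p_i}=1$, reading the index $4$ as $1$. The decomposition group at $p_i$ is $\langle\gamma_i,\gamma_0+\gamma_{i+1}\rangle$. Complex conjugation is $\gamma_0+\gamma_1+\gamma_2+\gamma_3$. Thus $\bar\partial$ vanishes on the whole coset $\gamma_0+A^+$, where $A^+=\langle\gamma_1,\gamma_2,\gamma_3\rangle$.

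For $h \in I_{p_i}$ and $h' \in G_{p_i}$, the element $(h-1)(h'-1)$ kills both $V$ and $V_0$. So $\bar\partial$ sums to zero on every coset of the decomposition group at $p_i$. Since it vanishes off $A^+$, we get $\bar\partial(g+\gamma_i)=\bar\partial(g)$ for $g \in A^+$ and $i=1,2,3$. As $\bar\partial$ vanishes at the identity, it vanishes on $A^+$ too.
\end{proof}

\subsubsection{Nonsquarefree $M$}

Let $M$ be nonsquarefree, with $s \geq 2$ and radical $M_1$. If $4M_1$ is not in case (e) or (f), then $z>0$ by twisting. Otherwise choose $p$ with $p^2 \mid M$. Then $\nu(pM_1) \in \{0,2,4\}$ and $\mu(pM_1)=0$. So \eqref{genus} and \eqref{zformula} give $m(\triv,2,4pM_1)>0$, and twisting again gives $z>0$.

\subsection{Proof of part \eqref{eis} in the remaining cases}

Put
\[
u=2x+y+e-\mu, \qquad u'=x+y+z+\tfrac12e.
\]
We have $u \geq 1$. Indeed, $\mu=-1$ if $M=p$; $e \geq 1$ if $M=p^2$; and $x \geq 1$ if $s \geq 2$. By \eqref{zformula} and the definition of $\mt$,
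\[
u'-u=\tfrac12\nu, \qquad 2\mt(\triv,2,M)+\mt(\triv,2,2M)=\tfrac12(u+u').
\]
Proposition~\ref{linear} now gives
\begin{align*}
m(\triv,k,8M) &= \tfrac12(k-1)(u+u')+\tfrac12(-1)^{k/2}(u'-u),\\
m(\triv,k,2^rM) &= (k-1)2^{r-4}(u+u')-\tfrac12e_re \qquad (r \geq 4).
\end{align*}
Both are at least $u$. For $r \leq 2$, the same proposition gives the following values of $m(\triv,k,2^rM)$.
\[
\begin{array}{c|ccc}
 & r=0 & r=1 & r=2\\ \hline
k=4 & x+y+z & u & u\\
k=6 & u+x+y & u+2z & 2x+2y+z+e\\
k=8 & u+x+y+2z & u+2x+2y+e & 2u+z
\end{array}
\]
Only the entries $(k,r)=(4,0)$ and $(6,2)$ can vanish. By the results in weight $2$, each vanishes exactly when $M$ is a prime congruent to $3$ mod $8$. This is case (g).

For $k \geq 4$ and $r \leq 2$, replacing $k$ by $k+6$ adds $(4,2)$ to $(a,b)$ and changes the sign of $(-1)^{k/2}$. So it increases $m(\triv,k,2^rM)$ by $2u$ or $2u'$. For $(k,r)=(4,0)$ and $(6,2)$ the increase is $2u>0$. There are therefore no further exceptions, and Theorem~\ref{main} is proved.

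\subsection{Proof of Theorem~\ref{count} and Corollary~\ref{ec}}

The local analysis follows \cite[\S\S3, 5]{km}. A $K$-dihedral representation of determinant $1$ is $\rho=\Ind_K^\QQ\psi$, where $\psi \neq 1$ has odd order and its conjugate is $\psi^{-1}$. The representation determines $K$ and the pair $\{\psi,\psi^{-1}\}$.

On the id\`ele class group of $\QQ$, the character $\psi$ is trivial on the norms from $K$. These have index $2$, so it is trivial on the whole group. Thus $\psi$ is a ring class character, and every nontrivial $\FF$-valued ring class character arises. Let $c_0$ be the odd part of its conductor. The local units at $2$ have a nontrivial odd-order quotient only when $2$ is inert, and it is then $\FF_4^\times$. So the conductor is $c_0$ or $2c_0$. The induction formula gives $N(\rho)=d_Kc_0^2$.

Consider a prime not dividing the conductor, and a prime $\pp$ of $K$ above it. Then $\rho$ is unipotent there if and only if $\psi(\pp)=1$. This is automatic if the prime is not split, since $\pp^2$ is then a rational ideal.

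If the conductor is $2c_0$, then $\rho|_{G_2}$ is irreducible and tame, so $\rho$ is supersingular and finite. If it is $c_0$, then $\rho|_{G_2}$ is a sum of unramified characters when $2$ splits, and cuts out $K \otimes \QQ_2$ otherwise. In this case $\rho$ is ordinary, and it is finite exactly when $8 \nmid \Delta_K$.

Condition (A1) says that $d_K$ is as in the theorem, that $c_0 \mid c$, and that $v_p(c_0)=v_p(c)$ for $p \mid N_{\mathrm w}$. Condition (A2) says that $\psi$ kills the primes above $S$. There are $h_T(K,n)-1$ nontrivial $\FF$-valued ring class characters of conductor dividing $n$ that kill the primes above $T$. Theorem~\ref{count} now follows from Theorem~\ref{main}\eqref{irr}, by inclusion--exclusion over $j \mid N_{\mathrm w}$ and by pairing $\psi$ with $\psi^{-1}$.

For the corollary, we use modularity. A curve with a rational point of order $2$ has representation $\triv$, which proves the first assertion. In cases (d)--(f), the odd part of $N$ is squarefree. So (A1) excludes $\chi \oplus \chi^{-1}$ with $\chi \neq 1$, and a curve of conductor $N$ must be dihedral with $\psi$ of order $3$. By the above, $K=\KK{\pm d}$ with $d \mid N/4$, and $3 \mid h_S(K,2)$. This fails for $\QQ(i)$, and fails for the other fields by hypothesis.

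\section{Multiplicities and Atkin--Lehner signs in weight 2}

Let $\Sigma$ be the set of primes exactly dividing $N$, now allowing $2$. For $\epsilon\colon\Sigma \to \{\pm1\}$, let $m_\epsilon$ be the number of newforms counted by $m(\rho,2,N)$ that have Atkin--Lehner signs $\epsilon$. Extend $\epsilon$ multiplicatively to products of primes in $\Sigma$.

\begin{theorem}\label{signs}
Let $\rho \neq \triv$ and $m(\rho,2,N)>0$.
\begin{enumerate}
\item Suppose that $\rho$ is $\KK{-Q}$-dihedral, where $Q>1$ is a product of distinct primes in $\Sigma$; or that $\rho$ is $\QQ(i)$-dihedral and $Q=2 \in \Sigma$. Then $m_\epsilon$ depends only on $\epsilon(Q)$. In particular, $m(\rho,2,N)$ is a positive multiple of $2^{\#\Sigma-1}$.
\item In all other cases, $m_\epsilon=2^{-\#\Sigma}m(\rho,2,N)$ for every $\epsilon$, so every sign pattern occurs.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $m_\epsilon=2^{-\#\Sigma}\sum_{Q'}\epsilon(Q')\tau(\rho,N,Q')$, summed over products $Q'$ of distinct primes in $\Sigma$. By Proposition~\ref{trace}\eqref{tzero}, only $Q'=1$ and, in the first case, $Q'=Q$ can contribute.
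\end{proof}

The first case accounts for the one sign that is left unprescribed in \cite[Theorem~1.1]{lhl}.

\section{Comparison with examples}

\begin{itemize}
\item Let $\chi$ be cubic of conductor $f=7$ or $9$. The sums in Theorem~\ref{main}\eqref{red} are nonzero, so $\chi \oplus \chi^{-1}$ does not occur in weight $2$ and level $f^2$. By Proposition~\ref{linear} it occurs exactly twice in level $4f^2$. This matches the two isogeny classes of conductor $196$, and the two of conductor $324$, noted in \cite[\S2]{km}.
\item The new subspace of weight $2$ and level $77$ has dimension $5$. As $H(77)=8$, at least three newforms have representation $\triv$. Theorem~\ref{count} gives one supersingular $\KK{-11}$-dihedral ideal. By Theorem~\ref{signs} it accounts for the other two forms, which have equal signs at $11$ and opposite signs at $7$. This agrees with \cite[Table~1]{lhl}.
\item The first level in case (e) is $60$, where there are no newforms of weight $2$. The first level in case (f) is $924$. The level $476=4 \cdot 17 \cdot 7$ is in case (e). The fields $\KK d$ with $d=7,-7,17,-17,119,-119$ have class numbers $1,1,1,4,2,10$, and $2$ is inert in none of them. So Corollary~\ref{ec} shows that there is no elliptic curve of conductor $476$.
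\end{itemize}

\end{document}
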